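# Sharp asymptotics of minimal invariant sets in the inverse Pólya–Schur problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Brändén and Shapiro proved that the minimal invariant set of a non-degenerate differential operator in degrees at least $n$ shrinks to the fundamental polygon as $n\to\infty$. For every such operator we determine the order of this convergence, up to an error $O(1/n)$. The order is governed by the singular points of the operator on the boundary of the polygon. Generically it is $(\log n)/n$. In that case we also find the exact constant and describe the whole boundary of the minimal set to within $O(1/n)$. For first order operators the classification of the rates is complete.

## 1. Introduction

Pólya and Schur [PS] determined the diagonal operators that preserve real-rootedness. Almost a century later, Borcea and Brändén [BB] described all linear operators that keep zeros in a circular domain or on its boundary. Alexandersson, Brändén and Shapiro [ABS] reversed the question: they fix the operator and ask which sets it preserves.

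Throughout, $D=d/dx$ and
$$T=\sum_{j=0}^kQ_j(x)D^j,\qquad k\ge1,$$
where the $Q_j$ are polynomials and $Q_k$ is not constant. We always assume that $T$ is *non-degenerate*, that is, $\deg Q_j-j\le\deg Q_k-k$ for all $j$.

**Definition 1.1.** A non-empty closed set $S\subseteq\mathbb C$ is *$T_{\ge n}$-invariant* if, whenever $p$ has degree at least $n$ and all its zeros in $S$, either $Tp\equiv 0$ or all zeros of $Tp$ lie in $S$. The *fundamental polygon* $K$ is the convex hull of the zeros of $Q_k$.

**Theorem A** ([ABS, Theorems 2.2 and 3.14]). *There is a smallest $T_{\ge n}$-invariant set $M_n$. It is convex and contains $K$. The sets $M_n$ are compact for large $n$ and decrease to $K$.*

Thus $\delta_n:=\sup_{x\in M_n}\operatorname{dist}(x,K)$ tends to $0$. The first open problem of [ABS] asks for the boundary of $M_n$. We treat its asymptotic form.

**Problem 1.2.** Find the order of $\delta_n$, and describe $\partial M_n$ for large $n$.

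Theorem A grew out of a localization theorem of Shapiro [Sh]. Convergence theorems for the analogous sets in a fixed degree appear in [He] and [AHS]. For $k=1$, the papers [AHNST1, AHNST2] analyze the boundary of a different object, the minimal continuously Hutchinson invariant set. I know of no earlier rate in Theorem A, apart from a class of two-term operators in [ABS] for which $M_n=K$.

Table 1 lists some consequences of the results below.

| Operator | $\delta_n$ |
|---|---|
| $x^3(x-1)D+1$ | $\asymp n^{-1/3}$ |
| $(x^3-x)D+1$ | $\asymp n^{-1/2}$ |
| $(x^3-x)D^2+1$ | $\asymp n^{-3/4}$ |
| $x(x+1)D^2+iD+2$ | $\frac{\log n}{2n}+O(\frac1n)$ |
| $x(x-1)D+1$ | $\asymp n^{-1}$ |

*Table 1. Five rates of convergence.*

Section 2 defines the local exponents and states the results. Section 3 gives criteria for $Tp(x)\ne0$. Upper and lower bounds are proved in Sections 4 and 5. Section 6 treats operators with $\delta_n=O(1/n)$, and Section 7 records what is left open.

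## 2. Local exponents and the main results

Put $r_j=Q_{k-j}/Q_k$ and
$$\mathcal L=\frac1{Q_k}T=\sum_{j=0}^kr_jD^{k-j},\qquad P(x,\lambda)=\sum_{j=0}^kr_j(x)\lambda^{k-j}.$$
The poles of the $r_j$ are the *singular points*. They lie in $K$. We write $\operatorname{pol}_af\ge0$ for the order of the pole of $f$ at $a$.

**Definition 2.1.** Let $\mu_a=\max_{j\ge1}(\operatorname{pol}_ar_j)/j$. If $\mu_a\le1$, which is Fuchs' condition, put
$$\chi_a(t)=\lim_{x\to a}(x-a)^kP\Big(x,\frac t{x-a}\Big).$$
We call $a$ *tame* if $\mu_a\le 1$ and all zeros of $\chi_a$ lie in $(-\infty,0]$.

Every point with $\mu_a<1$ is tame. Let $a$ be tame, with $\chi_a=\prod_\kappa(t+\kappa)^{l_\kappa}$ and distinct $\kappa\ge0$. Hensel's lemma, applied to $(x-a)^kP(x,t/(x-a))$, gives a unique factorization near $a$,
$$P(x,\lambda)=\prod_\kappa\ \sum_{j=0}^{l_\kappa}r_{\kappa,j}(x)\Big(\lambda+\frac\kappa{x-a}\Big)^{l_\kappa-j},\tag{2.1}$$
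in which $r_{\kappa,0}=1$ and $d_{\kappa,j}:=\operatorname{pol}_ar_{\kappa,j}\le j-1$ for $j\ge1$.

**Definition 2.2.** Suppose that $K$ is not a point. The *exponent* $\alpha_a$ of $a\in\partial K$ is defined as follows.

- If $a$ is a vertex, $\alpha_a=1/\max(1,\mu_a)$.
- If $a$ is neither a vertex nor tame, $\alpha_a=1/(1+\mu_a)$.
- If $a$ is tame and not a vertex, $\alpha_a$ is the least of the numbers
$$1,\qquad \frac{j+1}{2(d_{0,j}+1)}\quad(1\le j\le l_0),\qquad \frac j{d_{\kappa,j}}-\frac12\quad(\kappa>0,\ d_{\kappa,j}>0).$$

Non-singular points have exponent $1$. Put $\alpha=\min_{a\in\partial K}\alpha_a$.

Let $\kappa_a$ denote the residue of $r_1$ at $a$.

**Theorem 2.3.** *Suppose that $K$ is not a point.*

1. *If $\alpha<1$, then $\delta_n\asymp n^{-\alpha}$.*
2. *If $\alpha=1$ and $\kappa_v\notin\mathbb R$ for some vertex $v$, then $\delta_n\asymp(\log n)/n$.*
3. *In the remaining case, $\delta_n=O(1/n)$.*

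*If $K=\{a\}$, then $\delta_n=0$ when $\mu_a\le1$, and $\delta_n\asymp n^{-1/(\mu_a-1)}$ when $\mu_a>1$.*

When $\alpha=1$ we can locate the whole boundary. Orient the sides of $K$ clockwise, counting a segment as two opposite sides. For a side $e$ from $v$ to $w$, set
$$A_e=\frac{\max(\operatorname{Im}\kappa_v,0)}k,\qquad B_e=\frac{\max(-\operatorname{Im}\kappa_w,0)}k,\qquad G_n(t)=\log(1+nt)-t\log(1+n).$$

**Theorem 2.4.** *Let $\alpha=1$. The part of $M_n$ over the side $e$ is*
$$\{v+(w-v)(t+iy):\ 0\le t\le1,\ 0\le y\le U(t)/n\},$$
*where, uniformly in $t$,*
$$U(t)=A_eG_n(t)+B_eG_n(1-t)+O(1).\tag{2.2}$$
*Points of $M_n\setminus K$ that lie over no side are within $O(1/n)$ of a vertex. Consequently, with $c_T=\max_e|e|\max(A_e,B_e)$,*
$$n\delta_n=\begin{cases}c_T\log n+O(1)&\text{if }|e|A_e=|e|B_e=c_T\text{ for some }e,\\ c_T(\log n-\log\log n)+O(1)&\text{otherwise.}\end{cases}\tag{2.3}$$

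The bound in Theorem 2.3(3) is attained unless the following condition holds.

$(*)$ Every vertex is tame, and $\operatorname{Re}(\nu r_1)\ge0$ at the non-singular points of each side, where $\nu$ is the outer normal of that side.

**Theorem 2.5.** *Assume that we are in case (3) of Theorem 2.3.*

1. *If $(*)$ fails, then $\delta_n\asymp1/n$.*
2. *If $(*)$ holds and every singular point on $\partial K$ is a vertex, then $\delta_n=o(1/n)$.*
3. *If $(*)$ holds and $k=1$, then $M_n=K$ for all large $n$.*

**Example 2.6.** Let $Q_k$ have degree at least two and simple zeros. At a zero $a$ we have $\kappa_a=Q_{k-1}(a)/Q_k'(a)$ and $\chi_a=t^{k-1}(t+\kappa_a)$. If $\kappa_a=0$, then $r_{0,j}=r_j$. If $\kappa_a>0$, then $k-1$ zeros of $P(x,\cdot)$ stay bounded as $x\to a$, so all $d_{\kappa,j}$ vanish.

Hence vertices have exponent $1$. A zero $a$ on an open side has exponent $1/2$ if $\kappa_a\notin[0,\infty)$, exponent $3/4$ if $k\geq 2$ and $Q_{k-1}(a)=0\ne Q_{k-2}(a)$, and exponent $1$ otherwise. In particular, Theorem 2.4 applies with $c_T>0$ to a generic operator with $\deg Q_k\ge2$.

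## 3. General non-vanishing criteria

From now on $n$ is large, and $c,C>0$ denote constants that depend only on $T$. Put
$$n_*=n-3\sqrt{kn},\qquad \Lambda=\Lambda(x)=\max_{j\ge1}|r_j(x)|^{1/j}.$$

In this section $Z\subseteq M_n$ is convex, $x\in M_n\setminus(Z\cup K)$, and $p$ has degree $m\ge n$ and all its zeros in $Z$. We assume that for some $|\nu|=1$ and $\eta>0$,
$$\operatorname{Re}\frac\nu{x-z}\ge\eta\qquad(z\in Z).\tag{3.1}$$
Equivalently, $\operatorname{Re}\bar\nu(x-z)\ge\eta|x-z|^2$.

Since $x$ is fixed, $\mathcal Lp(x)$ is the value at $x$ of $P(x,D)p$, where $P(x,D)$ is treated as an operator with constant coefficients. As in [BB], the starting point is the following classical result.

**Theorem B** (Grace–Walsh–Szegő; see [RS]). *Let $F$ be a symmetric multi-affine polynomial, and let $u_1,\dots,u_N$ lie in an open or closed half-plane. Then $F(u_1,\dots,u_N)=F(u,\dots,u)$ for some $u$ in that half-plane.*

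**Lemma 3.1.** *If $l\le k$ and $\operatorname{Re}\nu\zeta_i<n_*\eta$ for $1\le i\le l$, then $\prod_i(D-\zeta_i)p(x)\ne0$.*

*Proof.* Write $p(x+t)/p(x)=\prod(1+u_jt)$, where $\operatorname{Re}\nu u_j\ge\eta$. Suppose that the expression vanishes. Apply Theorem B first to the $u_j$ and then to the $\zeta_i$. We get $u,\zeta$ with $\operatorname{Re}\nu u\ge\eta$ and $\operatorname{Re}\nu\zeta<n_*\eta$ such that
$$0=(D-\zeta)^l(1+ut)^m\big|_{t=0}=l!\,u^lL_l^{(m-l)}(\zeta/u).$$
The zeros of this Laguerre polynomial are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $2i+m-l+1$ ($0\le i<l$) and off-diagonal entries $\sqrt{i(i+m-l)}$ ($1\le i<l$). By Gershgorin's theorem they are at least $m-3\sqrt{km}\ge n_*$. Thus $\operatorname{Re}\nu\zeta\ge n_*\eta$, a contradiction. ∎

The zeros of $P(x,\cdot)$ have modulus at most $2\Lambda$. Therefore
$$n_*\eta>2\Lambda\quad\Longrightarrow\quad\mathcal Lp(x)\ne0.\tag{3.2}$$
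Next, let $q$ be obtained from $p$ by applying fewer than $k$ factors as in the lemma. Varying one more factor shows that $\operatorname{Re}(\nu q'(x)/q(x))\ge n_*\eta$. Hence
$$|(D+b)q(x)|\ge(n_*\eta+\operatorname{Re}\nu b)\,|q(x)|\qquad(b\in\mathbb C).\tag{3.3}$$

The next lemma says that two consecutive derivatives control the lower ones. A related principle for real elementary symmetric functions appears in [GY] and [Ta].

**Lemma 3.2.** *Let $\operatorname{Re}\nu b\ge0$, $\sigma>0$, $j\geq 1$ and $q_i=(D+b)^iq$. Suppose that for each $i\le j-2$ we have $q_i(x)\ne0$, and that the numbers $u=1/(x-z)$, where $z$ runs over the zeros of $q_i$, satisfy*
$$\operatorname{Re}\nu u\ge0,\qquad\sum|u|^2+\Big|b+\sum u\Big|^2\ge\sigma^2.$$
*Then $\sigma^j|q(x)|\le5^j\max(|q_j(x)|,\sigma|q_{j-1}(x)|)$.*

*Proof.* At $x$ we have $X:=q_{i+1}/q_i=b+\sum u$ and $Y:=q_{i+2}/q_i=X^2-\sum u^2$. Hence
$$\sum|u|^2=2\sum(\operatorname{Re}\nu u)^2-\operatorname{Re}\sum(\nu u)^2\le3|X|^2+|Y|,$$
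and $\sigma^2\le4|X|^2+|Y|$. So $|X|\ge\sigma/3$ or $|Y|\ge\sigma^2/2$. The numbers $w_i=\sigma^{j-i}|q_i(x)|$ therefore satisfy $w_i\le3w_{i+1}+2w_{i+2}$, and we iterate. ∎

The following criterion involves, to first order, only the mean $-r_1/k$ of the zeros of $P(x,\cdot)$. It is the source of the exact constant in Theorem 2.4.

**Proposition 3.3.** *Suppose that $\sum|u_i|^2+|\sum u_i|^2\ge\sigma^2$ for every list of at least $n-k$ numbers $u_i=1/(x-z_i)$ with $z_i\in Z$. If $\Lambda\le c\sigma$ and*
$$\Gamma:=n_*\eta+\tfrac1k\operatorname{Re}(\nu r_1(x))>C\Lambda^2/\sigma,$$
*then $\mathcal Lp(x)\ne0$.*

*Proof.* Let $W=|p^{(k)}(x)|+\sigma|p^{(k-1)}(x)|$. By the Gauss–Lucas theorem and Lemma 3.2 with $b=0$, we have $|p^{(k-j)}(x)|\le5^k\sigma^{-j}W$ for $0\le j\le k$.

Now take $b=r_1(x)/k$ and $p_j=(D+b)^jp(x)$. The binomial theorem gives
$$|p_k-p^{(k)}(x)|+\sigma|p_{k-1}-p^{(k-1)}(x)|=O(\Lambda/\sigma)W,\qquad |\mathcal Lp(x)-p_k|=O(\Lambda^2/\sigma^2)W.$$
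By the first estimate and (3.3),
$$W\le2(|p_k|+\sigma|p_{k-1}|)\le2(1+\sigma/\Gamma)|p_k|.$$
Also $p_k\ne0$ by Lemma 3.1. For suitable $c$ and $C$, the second estimate now gives $|\mathcal Lp(x)-p_k|<|p_k|$. ∎

**Lemma 3.4.** *Let $b,b_1,\dots,b_l$ lie in the half-plane $\operatorname{Re}\nu b\ge0$. Put $q=\prod(D+b_i)p$ and $\Gamma=n_*\eta+\operatorname{Re}\nu b$. For $1\le j\le k-l$,*
$$|(D+b)^jq(x)|\ge c\,\Gamma\max(\Gamma,\sqrt n)^{j-1}|q(x)|.$$

*Proof.* If $\Gamma\ge\sqrt n$, iterate (3.3). Assume that $\Gamma<\sqrt n$.

The polynomial $p$ has no zeros in $\Pi=\{w:\operatorname{Re}\bar\nu(w-x)\ge0\}$. Suppose that a non-constant polynomial $f$ has no zeros in $\Pi$, and let $\operatorname{Re}\nu b'\ge0$. Then $\phi=\nu(f'/f+b')$ has positive real part on $\Pi$, so $f_1=(D+b')f$ has no zeros there. The Schwarz–Pick lemma gives
$$|f_1'/f_1-f'/f|=|\phi'/\phi|\le1\quad\text{at }x+\nu.$$

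At $x+\nu$ we have $\operatorname{Re}(\nu p'/p)\ge cm$. So, for any $f$ obtained from $p$ by at most $k$ such steps,
$$\sum_{f(z)=0}\frac1{|x-z|}\ge\sum_{f(z)=0}\frac1{|x+\nu-z|}\ge cm-k.$$
By Cauchy–Schwarz, Lemma 3.2 applies with $\sigma=c\sqrt n$. It remains to use $|q_{j-1}(x)|\le|q_j(x)|/\Gamma$, which is (3.3). ∎

**Proposition 3.5.** *Let $a$ be a singular point on an open side of $K$. There are $\rho_0,R_0>0$ such that $\mathcal Lp(x)\ne0$ whenever*
$$|x-a|\le\rho_0,\qquad\eta\ge R_0n^{-\alpha_a},\qquad\operatorname{Re}\bar\nu(x-a)\ge R_0n^{-\alpha_a}.$$

*Proof.* Put $b=1/(x-a)$ and take $R_0\ge1$. Then $|b|\le n^{\alpha_a}$ and $\operatorname{Re}\nu b\ge R_0n^{-\alpha_a}|b|^2$. If $a$ is not tame, then $\Lambda\le C|b|^{\mu_a}\le Cn^{1-\alpha_a}$, and (3.2) applies for large $R_0$.

Let $a$ be tame, and put $\Gamma_\kappa=n_*\eta+\kappa\operatorname{Re}\nu b$. We claim that for $j\ge1$ and $d=d_{\kappa,j}$,
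$$\Gamma_\kappa\max(\Gamma_\kappa,\sqrt n)^{j-1}\ge cR_0|b|^d.\tag{3.4}$$
For $\kappa=0$, the left side is at least $cR_0n^{(j+1)/2-\alpha_a}\ge cR_0n^{\alpha_ad}$, as required.

For $\kappa>0$ we have $\Gamma_\kappa\ge cR_0n^{-\alpha_a}(n+|b|^2)$, which settles $d=0$. If $d=1$, then $j\ge2$ and $\Gamma_\kappa\sqrt n\ge cR_0|b|$. If $d\ge2$, the left side of (3.4) is at least
$$\Gamma_\kappa^{d/2}n^{j/2-d/4}\ge cR_0|b|^dn^{j/2-d/4-\alpha_ad/2}\ge cR_0|b|^d.$$
This proves the claim.

Expand $P(x,D)p$ according to (2.1). The main term $\prod_\kappa(D+\kappa b)^{l_\kappa}p(x)$ is non-zero by Lemma 3.1. Apply Lemma 3.4 and (3.4) to one $\kappa$ at a time. They show that every other term is at most $C/R_0$ times the main term in modulus. Now take $R_0$ large. ∎

## 4. Upper bounds

We use minimality in the following form.

**(M)** Let $S\supseteq K$ be closed and convex, and let $Z=M_n\cap S$. Suppose that $\mathcal Lp(x)\ne0$ for all $x\in M_n\setminus S$ and all $p$ of degree at least $n$ with zeros in $Z$. Then $Z$ is invariant, and so $M_n\subseteq S$.

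First let $K=\{0\}$ and $\mu=\mu_0$. If $\mu\le1$, non-degeneracy forces $r_j$ to be a constant multiple of $x^{-j}$, so $\{0\}$ is invariant. If $\mu>1$, let $S$ be the disk $|x|\le Rn^{-1/(\mu-1)}$. For $x\in M_n\setminus S$, (3.1) holds with $\nu=x/|x|$ and $\eta=1/(2|x|)$. Then $\Lambda/\eta\le CR^{1-\mu}n$. For large $R$, (3.2) and (M) give $M_n\subseteq S$.

### 4.1. Barriers over a side

Now let $K$ have more than one point, and fix a side $e$. An affine change of variable preserves exponents and residues. We may therefore assume that $e=[0,1]$ and $K\subseteq\{\operatorname{Im}x\le0\}$. Write $A=A_e$ and $B=B_e$. The reflection $x\mapsto1-\bar x$ produces another operator of the same kind, with $A$ and $B$ interchanged.

Fix $\tau\in(0,1]$ such that $K\subseteq\{t+iy:y\le\tau t(1-t)\}$. A *profile* is a positive concave function $h\in C^1[0,1]$ with $|h'|\le\tau/2$. We extend it to a concave function on $\mathbb R$ by
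$$h(t)=h(0)+\tau t(1-t)\quad(t<0),\qquad h(t)=h(1)+\tau t(1-t)\quad(t>1).$$
Put
$$S(h)=\{t+iy:y\le h(t)\},\qquad\Delta_h(s,t)=h(s)+h'(s)(t-s)-h(t).$$

**Lemma 4.1.** *Let $h$ be a profile with $h\ge\varepsilon$ on $[0,1]$. Let $x=s+ih(s)\in M_n$ and $Z\subseteq (M_n\cap S(h))\setminus\{x\}$. Let $\nu$ be the unit vector in the direction $i-h'(s)$.*

1. *$\operatorname{Re}\bar\nu(x-a)\ge c\varepsilon$ for all $a\in K$.*
2. *If $s<0$, then (3.1) holds with $\eta=c$.*
3. *If $0\le s\le1$, $0<\beta\le\tau/4$ and $\Delta_h(s,t)\ge\beta(t-s)^2$ for $t\in[0,1]$, then (3.1) holds with $\eta=\beta/(1+C\beta+Ch'(s)^2)$.*
4. *If $0\le s\le1$ and $\rho\ge\max(s,1/n)$, then one may take $\sigma=c\sqrt{n/\rho}$ in Proposition 3.3.*

*Proof.* Put $\theta=h'(s)$, which is bounded. For $z=t+iy\in S(h)$, let
$$N=\sqrt{1+\theta^2}\,\operatorname{Re}\bar\nu(x-z)=\Delta_h(s,t)+h(t)-y.$$
If $z\in K$, then $h(t)-y\ge\varepsilon$, which gives (1). If $N\ge\beta(t-s)^2$, then
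$$|x-z|^2=(s-t)^2+(N+\theta(s-t))^2\le N\big((1+2\theta^2)/\beta+2N\big).$$
Since $N$ is bounded on $Z$, for (2) and (3) it suffices to bound $\Delta_h(s,t)/(t-s)^2$ from below for all real $t$.

If $s<0$, then $|h'(s)-h'(u)|\ge\frac\tau2|u-s|$ in each of the ranges $u<0$, $0<u<1$ and $u>1$. Integration gives $\Delta_h(s,t)\ge\frac\tau4(t-s)^2$, which proves (2).

In (3), for $u>1$ we have $h'(s)-h'(u)\ge\tau u/2\ge2\beta(u-s)$, and the symmetric bound holds for $u<0$. So the assumed inequality extends to all real $t$.

For (4), the proof of (2) also applies at $x_0=ih(0)$, with the left normal $\nu_0$. Since $|x-x_0|\le2\rho$, we get $\operatorname{Re}\bar\nu_0(x-z)\ge c|x-z|^2-C\rho$. Dividing by $|x-z|^2$ and summing gives
$$\Big|\sum u_i\Big|+C\rho\sum|u_i|^2\ge cn.$$
As $n^2\ge n/\rho$, this proves (4). ∎

Our profiles are built from $\Phi_\gamma(t)=\int_0^t(u+\varepsilon)^{-\gamma}du$. For $s,t\in[0,1]$ and $\rho=s+\varepsilon\le1$, Taylor's formula gives
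$$\frac{\Delta_{\Phi_\gamma}(s,t)}{(t-s)^2}\ge\gamma\int_0^1\frac{(1-u)\,du}{(\rho+u)^{\gamma+1}}\ge c\rho^{-\gamma}.\tag{4.1}$$
For $\gamma=1$ the middle expression equals $1/\rho-\log(1+1/\rho)$, which is at least $1/\rho-\rho^{-1/2}$.

**Remark 4.2.** Bounds $M_n\subseteq S(h)$ for all sides also control the points near the vertices. Suppose that the point of $K$ nearest to $x\in M_n\setminus K$ is a vertex $v$. Then $x-v$ makes an angle at most $\pi/2$ with the outer normal of an adjacent side. In the coordinates of that side, reflected if necessary so that $v=0$, we have $x=t+iy$ with $t\le0\le y\le h(0)+\tau t$. Hence $|x-v|\le Ch(0)$.

Below we choose first $C_1$, then $R$, then $n$ large. The constants $c,C$ do not depend on $C_1$ or $R$. We call $x$ *exceptional* if it lies within $\rho_0$ of a singular point in $(0,1)$, with $\rho_0$ from Proposition 3.5.

If $x=s+iy\in M_n$ with $0\le s\le\frac12$ and $y>0$, then $y=o(1)$ by Theorem A. So a non-exceptional $x$ of this form stays away from all singular points other than $0$.

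### 4.2. The case $\alpha<1$

Let $\gamma=1/\alpha$, $\varepsilon=Rn^{-\alpha}$ and
$$h(t)=\varepsilon+\varepsilon t(1-t)+\frac{C_1}n\big(\Phi_\gamma(t)+\Phi_\gamma(1-t)\big).$$
On $[0,1]$ we have $h=O(n^{-\alpha})$ and $|h'|\le\varepsilon+C_1R^{-\gamma}$, so $h$ is a profile.

We verify (M) for $S(h)$. A point $x=s+iy\in M_n\setminus S(h)$ lies on the graph of an upward translate of $h$, to which we apply Lemma 4.1. By reflection we may assume that $s\le\frac12$. Since $\mu_a\le1/\alpha$ for all $a\in\partial K$,
$$\Lambda(x)\le C\operatorname{dist}(x,K)^{-1/\alpha}.\tag{4.2}$$

If $s<0$, then $\eta=c$ and $\Lambda\le CR^{-\gamma}n$, so (3.2) applies.

If $s\ge0$, put $\rho=s+\varepsilon$. By (4.1) and Lemma 4.1(3), we may take $\eta\ge c(\varepsilon+C_1\rho^{-\gamma}/n)$. If $x$ is exceptional, Proposition 3.5 applies, by Lemma 4.1(1). Otherwise $\Lambda\le C|x|^{-\gamma}\le C\rho^{-\gamma}$, and (3.2) applies because $C_1$ is large.

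Thus $M_n\subseteq S(h)$. By Remark 4.2, $\delta_n=O(n^{-\alpha})$.

### 4.3. The case $\alpha=1$

Here we replace the translates by a monotone family of barriers, as in the sliding method for elliptic equations. For $R/n\le\varepsilon\le\frac12$, put $\Psi=\Phi_{1/2}+\sqrt\varepsilon\,\Phi_{3/2}$, so that $0\le\Psi\le4$, and
$$h_\varepsilon(t)=\varepsilon+\frac1n\Big(AG_{1/\varepsilon}(t)+BG_{1/\varepsilon}(1-t)+C_1\Psi(t)+C_1\Psi(1-t)\Big).$$
Differentiation gives $|h_\varepsilon'|+|\partial_\varepsilon h_\varepsilon-1|\le CC_1/(n\varepsilon)$ on $[0,1]$. So the $h_\varepsilon$ are profiles and increase with $\varepsilon$.

We verify (M) for $S(h_{R/n})$. The set $S(h_{1/2})$ contains a fixed neighborhood of $K$, and hence contains $M_n$. Each $x=s+iy\in M_n\setminus S(h_{R/n})$ therefore lies on the graph of some $h_\varepsilon$. Again assume that $s\le\frac12$. If $s<0$, then $\eta=c$ and $\Lambda\le Cn/R$ by (4.2), so (3.2) applies.

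Let $s\ge0$, and put
$$\rho=s+\varepsilon,\qquad\omega=\rho^{-1/2}+\sqrt\varepsilon\,\rho^{-3/2},\qquad\theta=\frac{C_1}{n\rho}+\frac1{\sqrt n}.$$
Then $1\le\omega\le2/\rho$. If $R\ge C_1^4$, then also $C_1\theta/\rho\le\omega$.

The function $G_{1/\varepsilon}-\Phi_1$ is linear. By (4.1), Lemma 4.1(3) therefore applies with
$$n\beta=A/\rho+(cC_1-A)\omega\le CC_1/\rho.$$
Moreover $|h_\varepsilon'(s)|+\beta+(1-n_*/n)\le C\theta$. Therefore
$$n_*\eta\ge n\beta(1-C\theta)\ge A/\rho+(cC_1-C)\omega.\tag{4.3}$$
If $x$ is exceptional, then (4.3) and Lemma 4.1(1) allow us to apply Proposition 3.5.

Otherwise $r_1(x)=\kappa_0/x+O(1)$, $|x|\ge\rho/2$ and $\Lambda\le C/\rho$. Both $G_{1/\varepsilon}(s)$ and $G_{1/\varepsilon}(1-s)$ are at most $\log(\rho/\varepsilon)$, so $y\le C\sqrt{\varepsilon\rho}$. Hence
$$\Big|\frac\nu x-\frac i\rho\Big|\le C\Big(\frac\theta\rho+\frac{\sqrt{\varepsilon\rho}}{\rho^2}\Big)\le C\omega,\qquad \frac1k\operatorname{Re}(\nu r_1(x))\ge-\frac A\rho-C\omega.$$
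Together with (4.3), this gives $\Gamma\ge(cC_1-C)\omega$ in Proposition 3.3. For $\sigma=c\sqrt{n/\rho}$ we have
$$\Lambda/\sigma\le CR^{-1/2},\qquad\Lambda^2/\sigma\le Cn^{-1/2}\rho^{-3/2}\le C\omega.$$
So Proposition 3.3 applies, and $M_n\subseteq S(h_{R/n})$.

Since $G_{n/R}=G_n+O(1)$, this proves the upper bound in (2.2). Remark 4.2 gives the assertion about vertices in Theorem 2.4.

## 5. Lower bounds

### 5.1. The power rates

As in [ABS], we test $T$ on polynomials with few distinct zeros. In each case $p$ has degree at least $n$ and zeros in $K$, and a rescaling of $\mathcal Lp$ converges locally uniformly to a non-zero function. By Hurwitz's theorem, zeros of the limit give points of $M_n$. We place the point under study at $0$ and write $\mu=\mu_0$.

**Vertices with $\mu>1$.** Let $\gamma_j$ be the coefficient of $x^{-\mu j}$ in $r_j$, taken to be $0$ if $\mu j\notin\mathbb Z$. Take $z\in K\setminus\{0\}$, $p=(x-z)^n$ and $x=n^{-1/\mu}\xi$. Then
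$$\mathcal Lp/p^{(k)}\to\sum_j\gamma_j(-z)^j\xi^{-\mu j}\qquad(\xi\ne0).$$
The limit is a non-constant polynomial in $\xi^{-u}$ with constant term $1$, where $u\ge2$ is the numerator of $\mu$. Its zeros are invariant under rotation by $2\pi/u$, so one of them lies outside the tangent cone of $K$ at $0$. Thus $\delta_n\ge cn^{-1/\mu}$.

If $K=\{0\}$, take instead $p=x^n$ and $x=n^{-1/(\mu-1)}\xi$. The limit $\sum\gamma_j\xi^{-(\mu-1)j}$ has a zero $\xi\ne0$, so $\delta_n\ge cn^{-1/(\mu-1)}$.

In the remaining cases $0$ lies on an open side. We normalize so that $[-2,2]\subseteq K\subseteq\{\operatorname{Im}x\le0\}$, and we look for zeros in the upper half-plane. Unless stated otherwise,
$$p=(1-(x-x_0)^2)^n,\qquad x_0\in\mathbb R,\quad x_0\to0.$$
As $x\to0$, the function $f=p'/p$ satisfies $f\sim-2n(x-x_0)$, $f'\sim-2n$ and $f^{(i)}=O(n)$. The exponential generating function of $(D+b)^jp/p$ is $\exp((f+b)t+f't^2/2+\cdots)$. Writing $H_j$ for the Hermite polynomials, we obtain
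$$\frac{(D+b)^jp}p=\begin{cases}(f+b)^j(1+o(1))&\text{if }|f+b|/\sqrt n\to\infty,\\ n^{j/2}(H_j(w)+o(1))&\text{if }(f+b)/\sqrt n\to2w.\end{cases}\tag{5.1}$$

**Side points with $\mu>1$.** Take $x_0=0$ and $x=n^{-1/(1+\mu)}\xi$. By (5.1),
$$\mathcal Lp/(pf^k)\to\sum_j\gamma_j(-2)^{-j}\xi^{-(1+\mu)j}.$$
The numerator of $1+\mu$ is at least $3$. Rotational symmetry therefore gives a zero in the upper half-plane.

**Side points with $\mu=1$ that are not tame.** Write $\chi_0=\sum c_jt^j$ and $E=\sum c_jx^jD^j$. Then $Ex^m=e_mx^m$, where $\sum e_mx^m/m!=\chi_0(x)e^x$.

Suppose that $E$ sends every real-rooted polynomial to a real-rooted polynomial or to $0$. Testing on $(1+x/N)^N$ and letting $N\to\infty$ shows that $\chi_0$ is real-rooted. So $(e_m)$ is a real multiplier sequence. By [PS], the exponential generating function of such a sequence has, possibly after $x\mapsto-x$, the form
$$\text{const}\cdot x^le^{sx}\prod(1+a_ix),\qquad s,a_i\ge0.$$
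For $\chi_0(x)e^x$ this forces all zeros of $\chi_0$ to be non-positive, a contradiction.

So $Eq\not\equiv0$ has a non-real zero for some real-rooted $q$. Replacing $q(x)$ by $q(-x)$ if necessary, we may put this zero in the upper half-plane. Then $E(qe^{-\vartheta x^2})$ also has such a zero for small $\vartheta>0$. Since $E$ commutes with dilations, we may rescale $q$ and take $\vartheta=1$.

For $p=q(\sqrt n\,x)(1-x^2)^n$ and $x=\xi/\sqrt n$, we have $x^k\mathcal Lp\to E(qe^{-\xi^2})$. Hence $\delta_n\ge cn^{-1/2}$.

**Tame side points where $\alpha_0<1$ comes from some $\kappa>0$.** Let $l=l_\kappa$ and $\mu'=\max_jd_{\kappa,j}/j$. Then $\alpha_0=1/\mu'-\frac12$ and $\frac23<\mu'<1$. Let $\gamma_j$ now be the coefficient of $x^{-\mu'j}$ in $r_{\kappa,j}$.

Fix $\vartheta>0$, put $s=\vartheta n^{-1/(2\mu')}$, and choose $x_0\to0$ so that $f(s)=-\kappa/s$. Let $x=s+s^2\sqrt n\,\xi$. Since $s\sqrt n\to0$, we have
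$$(f(x)+\kappa/x)/\sqrt n\to-\kappa\xi.$$
Express (2.1) in the variable $(\lambda+\kappa/x)/\sqrt n$. Each factor with $\kappa'\ne\kappa$, multiplied by $x^{l_{\kappa'}}$, tends to the constant $(\kappa'-\kappa)^{l_{\kappa'}}$. By (5.1), $x^{k-l}n^{-l/2}\mathcal Lp/p$ therefore tends to a non-zero multiple of
$$\sum_j\gamma_j\vartheta^{-\mu'j}H_{l-j}(-\kappa\xi/2).$$

Substitute $-\kappa\xi=\vartheta^{-\mu'}w$, multiply by $\vartheta^{\mu'l}$, and let $\vartheta\to0$. The limit is $\sum\gamma_jw^{l-j}$, which is not a monomial. Only multiples $j$ of the denominator of $\mu'$ occur, and this denominator is at least $4$. So there is a zero with $\operatorname{Im}w<0$. Fixing a small $\vartheta$ gives $\delta_n\ge cs^2\sqrt n\ge cn^{-\alpha_0}$.

**Tame side points where $\alpha_0<1$ comes from $\kappa=0$.** Let $l=l_0$ and $d_j=d_{0,j}$. Let $J$ be the set of $j\ge1$ with $j+1=2\alpha_0(d_j+1)$. For $j\in J$, let $\gamma_j\ne0$ be the coefficient of $x^{-d_j}$ in $r_{0,j}$. Note that $\alpha_0>\frac12$.

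The product of the other factors in (2.1) is $x^{l-k}\sum_iV_i(x)(x\lambda)^i$, where the $V_i$ are holomorphic and $\sum V_i(0)t^i=\chi_0(t)/t^l$. In particular $V_0(0)>0$ and $V_1(0)\ge0$. We have
$$x^{k-l}\mathcal Lp=\sum_{i,j}V_i\,x^i\,r_{0,j}\,p^{(l-j+i)}.$$

Let $t_0$ be the largest or the smallest zero of $H_l$. By interlacing, $H_i(t_0)\ne0$ for $i<l$ and for $i=l+1$. If $\sqrt n\,x_0\to t_0$, then $p(t/\sqrt n)\to e^{-(t-t_0)^2}$. Since $t_0$ is a simple zero, we can choose such real $x_0$ with $p^{(l)}(0)=0$.

Put $x=n^{-\alpha_0}\xi$ and divide the sum by $e^{-t_0^2}n^{(l+1)/2-\alpha_0}$. The term $i=j=0$ tends to $V_0(0)H_{l+1}(t_0)\xi$. Every other term is
$$O\big(n^{(1/2-\alpha_0)i+\alpha_0(d_j+1)-(j+1)/2}\big),$$
with $d_0=0$. So the limit is
$$(V_0(0)+V_1(0))H_{l+1}(t_0)\,\xi+V_0(0)\sum_{j\in J}\gamma_jH_{l-j}(t_0)\,\xi^{-d_j}.\tag{5.2}$$

Write $2\alpha_0=u/w$ in lowest terms, so that $w\ge2$. After division by $\xi$, (5.2) is a non-constant polynomial in $\xi^{-w}$ with non-zero constant term. If $w\ge3$, it has a zero in the upper half-plane. If $w=2$, then $u=3$, and replacing $t_0$ by $-t_0$ replaces $\xi^2$ by $-\xi^2$ in the equation. So one of the two choices gives such a zero. Hence $\delta_n\ge cn^{-\alpha_0}$.

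This completes the proof of Theorem 2.3(1) and of the case where $K$ is a point.

### 5.2. The logarithmic profile

The logarithm comes from applying $T$ repeatedly. We capture this effect by a differential inequality for the boundary of $M_n$.

*Proof of Theorem 2.4.* Normalize the side as in Section 4.1. The function $U$ is concave and non-negative. Put $U_0(t)=AG_n(t)+BG_n(1-t)$. Section 4.3 gives $U\le U_0+C$. Also
$$U_0(s)+U_0(1-s)\le(A+B)\log(1+ns).\tag{5.3}$$

Fix $s_0\in(0,\frac14]$ such that $0<|x|\le2s_0$ contains no singular point. Let $R$ be a new large constant, let $R/n\le s\le s_0$, and put $\ell=\log(2+ns)$. The points
$$y=s+iU(s)/n,\qquad z=1-s+iU(1-s)/n$$
lie in $M_n$ and have imaginary parts $O(\ell/n)$.

Take $p=(x-y)(x-z)^n$ and $\lambda=k/(n-k+1)$. On the disk $|x-y|\le4k/n$ we have $|x-s|\le C\ell/n\le s/2$, and so $r_j=O(s^{-j})$. By Leibniz' rule, $\mathcal Lp$ equals there, up to a non-vanishing factor,
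$$(x-y)\Big(1+\frac{r_1(x)(x-z)}n+O\big((ns)^{-2}\big)\Big)+\lambda(x-z)\Big(1+\frac{k-1}k\,\frac{r_1(x)(x-z)}n+O\big((ns)^{-2}\big)\Big).$$
By Rouché's theorem it has exactly one zero $x$ in the disk, and $x\in M_n$.

Put $E(s)=1+\ell/(ns^2)$. Since $r_1(x)(z-x)=\kappa_0/s+O(E(s))$, this zero satisfies
$$x-y=\frac{\lambda W}{1+\lambda W}(z-y),\qquad W=1+\frac1n\Big(\frac{\kappa_0}{ks}+O(E(s))\Big).$$
Both $W-1$ and $\arg(z-y)$ are $O(1/(ns)+\ell/n)$, so their squares are $O(E(s)/n)$. Also $\arg(1+\lambda W)=O(1/n)$. Taking arguments, we find that $s<\operatorname{Re}x<1$ and
$$n\,\frac{\operatorname{Im}(x-y)}{\operatorname{Re}(x-y)}=\frac{U(1-s)-U(s)}{1-2s}+\frac{\operatorname{Im}\kappa_0}{ks}+O(E(s)).$$
By concavity the left side is at most $U'(s)$, wherever this derivative exists. Hence, almost everywhere,
$$U'(s)\ge\frac{U(1-s)-U(s)}{1-2s}+\frac As-CE(s).$$
When $\operatorname{Im}\kappa_0\le0$ we have $A=0$, and this inequality follows from concavity alone.

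Now add the reflected inequality. The difference quotients cancel, leaving
$$\frac d{ds}\big(U(s)+U(1-s)\big)\ge\frac{A+B}s-CE(s).$$
Since $\int_{R/n}^{s_0}E(s)\,ds=O(1)$, we obtain
$$U(s)+U(1-s)\ge(A+B)\log(1+ns)-C\qquad(0\le s\le s_0),$$
the range $s<R/n$ being trivial.

With (5.3) and $U\le U_0+C$, this proves (2.2) on $[0,s_0]\cup[1-s_0,1]$. On $[s_0,1-s_0]$ the function $U_0$ is within $O(1)$ of an affine function, so concavity of $U$ gives (2.2) there too.

Finally, suppose that $A\ge B$. Then
$$U_0(t)=A\log n-(A-B)t\log n+A\log(t+\tfrac1n)+B\log(1-t+\tfrac1n)+O(1).$$
If $A=B$, its maximum is $A\log n+O(1)$. If $A>B$, its maximum is $A(\log n-\log\log n)+O(1)$, attained up to $O(1)$ at $t=1/\log n$. This proves (2.3). ∎

Every vertex begins one side and ends another. So $c_T>0$ exactly when some vertex has a non-real residue, and parts (2) and (3) of Theorem 2.3 follow.

## 6. Operators with $\delta_n=O(1/n)$

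*Proof of Theorem 2.5.* **Item (1).** Suppose that the vertex $0$ is not tame. For $z\in K\setminus\{0\}$, $p=(x-z)^n$ and $x=\xi/n$, we have $x^k\mathcal Lp/p\to\chi_0(-\xi/z)$. Let $t\notin(-\infty,0]$ be a zero of $\chi_0$. Multiplication by $-t$ does not map the tangent cone of $K$ into itself, so $-tz$ lies outside this cone for some $z$. Hence $\delta_n\ge c/n$.

Suppose instead that $\operatorname{Re}(\nu r_1)<0$ at a non-singular point of an open side. In the normalization of Section 5.1, this means $\operatorname{Im}r_1(0)>0$. The computation leading to (5.2) applies with $\alpha_0=1$, $l=k$ and $J=\{1\}$. It gives the limit $H_{k+1}(t_0)\xi+r_1(0)H_{k-1}(t_0)$. As $H_{k+1}(t_0)=-2kH_{k-1}(t_0)$, the zero of the limit is $r_1(0)/(2k)$. Again $\delta_n\ge c/n$.

**Item (2).** Fix $\vartheta>0$. In the setting of Section 4.1, put
$$\varepsilon=\vartheta/n,\qquad\gamma=1-\tfrac1{2k},\qquad h(t)=\varepsilon\big(1+\Phi_\gamma(t)+\Phi_\gamma(1-t)\big).$$
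Then $h\le C\vartheta/n$ and $h'=o(1)$ on $[0,1]$. Let $x=s+iy\in M_n\setminus S(h)$ with $s\le\frac12$, and apply Lemma 4.1 to the translate of $h$ through $x$.

Near a vertex $v$, (2.1) shows that every zero $\zeta$ of $P(x,\cdot)$ has the form
$$\zeta=-\frac\kappa{x-v}+O\big(|x-v|^{-1+1/k}\big),\qquad\kappa\ge0.$$
By Lemma 4.1(1), $\operatorname{Re}\nu\zeta\le Cd^{-1+1/k}$, where $d\ge c\varepsilon$ is the distance from $x$ to the nearest vertex. This bound also holds away from the vertices, where $\Lambda$ is bounded.

If $s<0$, the bound is $o(n)$ while $\eta=c$, so Lemma 3.1 applies.

If $s\ge0$ and $\rho=s+\varepsilon$, then $d\ge c\rho$ and $n_*\eta\ge c\vartheta\rho^{-\gamma}$. So Lemma 3.1 applies when $\rho$ is below a positive threshold depending on $\vartheta$. Above that threshold $\Lambda$ is bounded, and $(*)$ gives $\operatorname{Re}(\nu r_1(x))\ge-o(1)$. Then Proposition 3.3 applies with $\sigma=c\sqrt n$.

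By (M) and Remark 4.2, $\limsup n\delta_n\le C\vartheta$. Since $\vartheta$ is arbitrary, $\delta_n=o(1/n)$.

**Item (3).** All poles of $r_1$ on $\partial K$ are now simple, with positive residues. We verify (M) for $S=K$, using $\mathcal Lp/p=\sum1/(x-z_i)+r_1(x)$.

Suppose first that $x=s+iy$ lies over the side $[0,1]$. Subtract from $r_1$ its polar parts on this side. The remainder is holomorphic near $[0,1]$ and has non-positive imaginary part on it. Hence $\operatorname{Im}(\mathcal Lp/p)\le-cny+Cy<0$.

Otherwise the point of $K$ nearest to $x$ is a vertex $v$. Choose a unit vector $\nu_0$ with $\operatorname{Re}\bar\nu_0(v-z)\ge c|v-z|$ on $K$, and put $\nu_1=\nu_0+2(x-v)/|x-v|$. For $z\in K$,
$$\operatorname{Re}\bar\nu_1(x-z)\ge|x-v|+c|v-z|\ge c|x-z|.$$
So $\operatorname{Re}(\nu_1\mathcal Lp/p)\ge cn-C>0$. ∎

## 7. Some open problems

**1.** For $k\ge2$, the exact order of $\delta_n$ remains unknown when $\alpha=1$ and $(*)$ holds. We have proved only that it is $O(1/n)$, and that it is $o(1/n)$ if the open sides carry no singular points. When is $M_n=K$ for large $n$?

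**2.** If $\alpha<1$, does $n^\alpha\delta_n$ converge, and does the rescaled boundary have a limit?

**3.** Does the bounded remainder in (2.2) converge for fixed $t$? An exact description of $\partial M_n$ for a given $n$ also remains open.
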